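\documentclass[journal,letterpaper,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Tie}{\mathrm{Tie}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}

\begin{document}
\title{Random Deletions Are Quadratically Cheap in Nanopore Reads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the model of a nanopore sequencer in which a window of length $\ell$ slides over a $q$-ary strand and reports the composition of its contents. Each reported entry is independently substituted with probability $p_{\rm s}$, or deleted or followed by an insertion with total probability $\zeta$, and the decoder receives $T$ independent reads. Put $\eps=p_{\rm s}+\zeta^2$. We prove that once $\ell$ exceeds a constant multiple of $\log(1/\eps)$, the capacity is $\log q-\Theta(\eps^T)$, with constants independent of $\ell$. In particular, deletions of probability $p$ cost a single read only $\Theta(p^2)$, against $\Theta(p\log(1/p))$ for the ordinary deletion channel. For one read we also treat every $\ell\ge3$: the gap to $\log q$ equals $\eps+\zeta q^{-\ell}$ up to a polylogarithmic factor. The converse bounds assume that erroneous values have a nondegenerate distribution, while the codes need no such assumption. Finally, for windows of logarithmic length, uncoded data placed between two fixed adapters can be recovered in polynomial time when $n\eps^T\to0$, and cannot be recovered when $n\eps^T\to\infty$. A single read thus tolerates $o(\sqrt n)$ random deletions without any coding.
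\end{abstract}

\section{Introduction}

A nanopore sequencer pulls a DNA strand through a pore and records an electric current. Each sample depends on all $\ell$ nucleotides inside the pore, which creates intersymbol interference (ISI). Samples are also misread, skipped and repeated, and this happens to a constant fraction of them. A basic question for DNA storage is therefore how much rate must be given up in order to decode reliably.

Mao, Diggavi and Kannan \cite{MDK} introduced an information-theoretic model of this process. Their bounds indicate that longer pores give more protection against deletions. Information rates of related channels with noisy duplications are studied in \cite{RW,MV}. Banerjee, Yehezkeally, Wachter-Zeh and Yaakobi \cite{BYWY} proposed the simplified model in which a sample is the \emph{composition} of the window. They discovered that ISI can help, since one substitution is correctable with $\log_q\log_q n+O(1)$ redundant symbols. Subsequent work on this model concerns a fixed number of worst-case substitutions \cite{SG,BYWYmult}, tandem duplications \cite{YYS}, and one deletion \cite{BYWYdel}, whose optimal redundancy for fixed $\ell$ is $\log_2 n+O(1)$ bits. Xie and Chen \cite{XC} treat a fixed number of edits when the whole content of the window is observed. To our knowledge, the order of the optimal redundancy of the composition model at a constant error rate has not been determined.

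The case without ISI is a natural benchmark. The binary deletion channel with deletion probability $p$ loses $(1+o(1))p\log(1/p)$ per symbol \cite{KM,KMS}. With $T$ independent reads and a uniform input, the loss has order $p^T\log(1/p)$ \cite{HM}.

This work shows that the composition model behaves quite differently. Let $p_{\rm s}$, $p_{\rm d}$ and $p_{\rm i}$ be the probabilities of substitution, deletion and insertion, and put
\[
\zeta\triangleq p_{\rm d}+p_{\rm i},\qquad \eps\triangleq p_{\rm s}+\zeta^2 .
\]
Let $\Gamma$ be the optimal redundancy per symbol with $T$ reads, that is, $\log q$ minus the capacity. For nondegenerate channels (Definition~\ref{def:nondeg}) with $\ell\ge3$ we prove that
\begin{align}
\Gamma&=\Theta(\eps^T) &&\text{for every fixed $T$ and all }\ell\ge A\log(1/\eps), \label{eq:main1}\\
\Gamma&=(\eps+\zeta q^{-\ell})\cdot(\log(1/\eps))^{O(1)} &&\text{for $T=1$ and all }\ell, \label{eq:main2}
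\end{align}
as $\eps\to0$, where $A$ is a constant. So a long window removes the logarithmic factor from the cost of substitutions, and it doubles the exponent of the cost of deletions. By \eqref{eq:main2}, the doubling is complete at $\ell=(1+o(1))\log_q(1/\zeta)$. We also locate the error rate below which no coding is needed. These results concern the three directions proposed in the conclusion of \cite{BYWY}: many substitutions, deletions and duplications, and several reads. They are statements about random errors and do not settle the worst-case versions of those problems.

The proof writes the strand in rows of length $\ell$. Each symbol is seen when it enters the pore, and again one row later when it leaves. A misaligned row soon contradicts the row above it, so any wrong explanation of a read is trapped between two nearby strips of columns on which it is exactly right. Between these strips it must leave the truth in one row and return to it in another. Each of the two rows needs a substitution or two synchronization errors, and the channel must supply half of this cost for the wrong explanation to be competitive.

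Several ingredients have earlier sources. The column structure of the derivative and the confusability of adjacent transpositions come from \cite{BYWY}, and the role of long runs comes from \cite{BYWYdel}. Reading each symbol twice is also the principle of multi-head racetrack codes \cite{CKVVY}. Alignment against an already decoded part is standard in trace reconstruction \cite{HPPZ}, and side information about drift is used in \cite{FD}.

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:lower} proves the lower bounds on redundancy. Section~\ref{sec:long} gives matching codes for long windows, Section~\ref{sec:short} treats short windows, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and Terminology}

Fix integers $q\ge2$ and $T\ge1$, and let $n\ge\ell\ge3$. We write $\Sigma_q=\{0,\dots,q-1\}$ and $[n]=\{1,\dots,n\}$, and all intervals consist of integers. Logarithms without a base are natural. Implied constants depend only on $q$ and $T$ unless stated otherwise.

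For $a\in\Sigma_q$, let $e(a)\in\mathbb Z^q$ be the corresponding unit vector. For $\bx\in\Sigma_q^n$ we set $e(x_m)=0$ when $m\notin[n]$.

\begin{defn}[\cite{BYWY}]
The \emph{read vector} of $\bx\in\Sigma_q^n$ and its \emph{derivative} are given by
\[
\cR(\bx)_m\triangleq\sum_{j=m-\ell+1}^{m}e(x_j),\qquad
\Delta_m\triangleq\cR(\bx)_m-\cR(\bx)_{m-1}=e(x_m)-e(x_{m-\ell}),
\]
for $m\in[n+\ell-1]$. The indices $m$ are called \emph{slots}.
\end{defn}

\subsection{Properties of the Read Vectors}

The coordinates of $\Delta_m$ sum to zero exactly when $m\in[\ell+1,n]$. For such $m$, a nonzero $\Delta_m$ determines both $x_m$ and $x_{m-\ell}$. A decoder that knows $x_{m-\ell}$ can thus often tell that $\Delta_{m+s}$ does not belong in slot $m$. The next definition describes when this test fails.

\begin{defn}
Let $s\neq0$. An interval $J\subseteq[\ell+1,n]$ is \emph{$s$-blind} if $J+s\subseteq[\ell+1,n]$ and $x_{m+s-\ell}\in\{x_{m+s},\,x_{m-\ell}\}$ for all $m\in J$.
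\end{defn}

\begin{lemma}\label{lem:blind}
Let $\gamma\triangleq(3/4)^{1/7}$. If $\bx$ is uniform, then any given $J$ is $s$-blind with probability at most $\gamma^{|J|}$.
\end{lemma}
\begin{IEEEproof}
The index $m+s-\ell$ differs from both $m+s$ and $m-\ell$. So the condition at $m$ fails with probability at least $(1-1/q)^2\ge1/4$. The conditions at $m\ne m'$ share a symbol only if $m-m'\in\{\pm\ell,\pm s,\pm(s+\ell)\}$. We can therefore greedily select at least $|J|/7$ conditions that involve disjoint sets of symbols, and these are independent.
\end{IEEEproof}

\subsection{Error Model}

A \emph{read} is the concatenation of the outputs of all slots. Independently for each slot $m$ and each of the $T$ reads, the slot is
\begin{itemize}
\item \emph{substituted} with probability $p_{\rm s}$, and outputs one composition;
\item \emph{deleted} with probability $p_{\rm d}$, and outputs nothing;
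\item \emph{extended} by an insertion with probability $p_{\rm i}$, and outputs $\cR(\bx)_m$ followed by one composition;
\item \emph{clean} otherwise, and outputs $\cR(\bx)_m$.
\end{itemize}
We call these four outcomes \emph{types}, and the first three \emph{errors}. Substituted and inserted values are drawn from arbitrary distributions, which may depend on $\cR(\bx)_m$. We assume $0<p_{\rm s}+\zeta\le1/2$, so that $0<\eps\le1/2$.

The capacity is the supremum of the rates $\frac1n\log|\mathcal C|$ achievable by codes $\mathcal C\subseteq\Sigma_q^n$ whose average error probability vanishes as $n\to\infty$, all other parameters being fixed. We denote it by $\log q-\Gamma$.

The following assumption is used only for lower bounds on redundancy.

\begin{defn}\label{def:nondeg}
Let $0<\beta\le1$. The channel is \emph{$\beta$-nondegenerate} if a substituted entry $u$ becomes each composition $u+e(b)-e(a)$, $a\ne b$, with probability at least $\beta$, and an inserted entry duplicates its predecessor with probability at least $\beta$.
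\end{defn}

\section{Minimum Redundancy under Random Errors}\label{sec:lower}

We first exhibit many local changes of the strand that the channel may hide, and then convert them into a bound on the size of any code.

\subsection{Confusable Read Vectors}

The \emph{overlap} of two distributions $P,P'$ is $\sum_z\min\{P(z),P'(z)\}$. If $K$ is a union of disjoint intervals of slots, its \emph{output} is the list of strings produced by these intervals in the $T$ reads.

\begin{defn}
A \emph{$(G,\varphi,\omega)$-switching system} consists of disjoint sets of positions $J_1,\dots,J_G\subseteq[n]$ and disjoint sets of slots $K_1,\dots,K_G$, each a union of intervals, with the following properties for every $g$.
\begin{enumerate}
\item A fraction at least $\varphi$ of the patterns in $\Sigma_q^{J_g}$ is partitioned into pairs. A \emph{switch at $g$} replaces a paired pattern by its partner.
\item If $\bx'$ arises from $\bx$ by a switch at $g$, then $\cR(\bx)$ and $\cR(\bx')$ agree outside $K_g$, and the two output distributions of $K_g$ have overlap at least $\omega$.
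\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:swap}
A $\beta$-nondegenerate channel has a switching system with
\[
G=\lfloor\ell/3\rfloor\,\lfloor n/(3\ell)\rfloor,\qquad \varphi=2q^{-6},\qquad \omega=(\beta^2\eps/160)^T .
\]
\end{lemma}
\begin{IEEEproof}
Consider $m=(3r+1)\ell+3j+2$ for $0\le r<\lfloor n/(3\ell)\rfloor$ and $0\le j<\lfloor\ell/3\rfloor$. On the positions $m-\ell,m-\ell+1,m,m+1,m+\ell,m+\ell+1$, pair the pattern $(0,0,0,1,0,0)$ with $(0,0,1,0,0,0)$. The associated slots are $[m-1,m+1]$ and $[m+\ell-1,m+\ell+1]$. These sets are disjoint for different $m$.

A switch changes the read vector only in slots $m$ and $m+\ell$. With $\delta=e(1)-e(0)$, the two triples of entries are
\[
(u,u,u+\delta),\ (v,v,v-\delta)\qquad\text{and}\qquad(u,u+\delta,u+\delta),\ (v,v-\delta,v-\delta)
\]
for the two patterns, respectively. In one read they give a common output in each of the following cases, all other slots of the triples being clean.
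\begin{itemize}
\item Both middle entries are deleted.
\item Both last entries of the first pattern, or both first entries of the second, are duplicated.
\item Slot $m+\ell$ of the first pattern becomes $v-\delta$, or slot $m$ of the second becomes $u$.
\end{itemize}
Hence some output has probability at least $2^{-5}\beta^2\max\{p_{\rm d}^2,p_{\rm i}^2,p_{\rm s}\}$ under both patterns. This is at least $\beta^2\eps/160$, because $\eps\le p_{\rm s}+2p_{\rm d}^2+2p_{\rm i}^2$. The claim follows from the independence of the reads.
\end{IEEEproof}

\begin{example}
Let $q=2$ and $\ell=3$. For $\bx=100\,001\,100$ and $\bx'=100\,010\,100$, the numbers of ones in slots $4,\dots,9$ are $(0,0,1,2,2,1)$ and $(0,1,1,2,1,1)$. Deleting slots $5$ and $8$ turns both into $(0,1,2,1)$.
\end{example}

A second system needs only one error per read, but its patterns are exponentially rare in $\ell$.

\begin{lemma}\label{lem:runs}
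Let $T=1$. A $\beta$-nondegenerate channel has a switching system with $G=\lfloor n/b\rfloor$ for some $b=O(q^\ell)$, with $\varphi=\Omega(1)$ and $\omega=\beta\zeta/8$.
\end{lemma}
\begin{IEEEproof}
Let $b=\max\{\lfloor q^\ell/2\rfloor,10\ell\}$, and let $J_g=K_g$ be the $g$-th block of $b$ consecutive indices. Pair
\[
\boldsymbol u\,1\,0^{\ell+1}\,1\,\boldsymbol v\,1\,0^{\ell}\,1\,\boldsymbol w
\qquad\text{with}\qquad
\boldsymbol u\,1\,0^{\ell}\,1\,\boldsymbol v\,1\,0^{\ell+1}\,1\,\boldsymbol w
\]
whenever none of $\boldsymbol u,\boldsymbol v,\boldsymbol w$ contains $0^\ell$ and $|\boldsymbol w|\ge\ell$. Such a decomposition is unique, so the pairs are disjoint.

If $b=\lfloor q^\ell/2\rfloor$, there are at least $b^2/8$ choices for $(|\boldsymbol u|,|\boldsymbol v|)$. Each accounts for a fraction at least $q^{-2\ell-5}(1-bq^{-\ell})\ge q^{-2\ell-5}/2$ of the patterns, so $\varphi=\Omega(1)$. Otherwise $\ell$ and $b$ are bounded, and one pair suffices.

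Since $|\boldsymbol w|\ge\ell$, a switch changes no slot outside the block. Inside the block, a run $0^{\ell+1}$ gives two entries equal to $\ell e(0)$, and a run $0^\ell$ gives one. All other entries are the same for both patterns and appear in the same order. Condition on one slot of the longer run being deleted and the other two of these three slots being clean. Both patterns then have the same output distribution. The same holds if the slot of the shorter run is duplicated and the other two are clean. The overlap is therefore at least $\max\{p_{\rm d},\beta p_{\rm i}\}/4\ge\beta\zeta/8$.
\end{IEEEproof}

\subsection{An Upper Bound on the Code Size}

\begin{lemma}\label{lem:size}
Suppose a $(G,\varphi,\omega)$-switching system exists. A code $\mathcal C\subseteq\Sigma_q^n$ that is decoded correctly with average probability $P$ satisfies
\[
|\mathcal C|\,P\le q^n(1-\varphi\omega/2)^G .
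\]
If all codewords agree on $n_0$ positions outside $\bigcup_gJ_g$, then $q^n$ may be replaced by $q^{n-n_0}$.
\end{lemma}
\begin{IEEEproof}
Call two words equivalent if they differ by switches. The class of $\bx$ has $2^{k(\bx)}$ members, where $k(\bx)$ counts the sets $J_g$ on which $\bx$ has a paired pattern.

Give the decoder the output of every $K_g$ and of every remaining slot separately, which can only help it. Within a class, these outputs are independent given the word. The distribution of the output of $K_g$ depends only on the pattern on $J_g$, and the remaining outputs do not depend on the word. Since $\sum_z\max\{P_0(z),P_1(z)\}\le2-\omega$ for distributions with overlap at least $\omega$, the success probabilities of the codewords in a class of size $2^k$ sum to at most $(2-\omega)^k$. Summing over classes gives
\[
|\mathcal C|\,P\le\sum_{\bx}(1-\omega/2)^{k(\bx)}\le q^n(1-\varphi\omega/2)^G .
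\]
For the last claim, sum only over the words with the prescribed symbols.
\end{IEEEproof}

Lemma~\ref{lem:size} gives $\Gamma\ge(\varphi\omega/2)\lim_{n\to\infty}G/n$. In Lemma~\ref{lem:swap} this limit is $\lfloor\ell/3\rfloor/(3\ell)\ge1/15$, and in Lemma~\ref{lem:runs} it is $\Omega(q^{-\ell})$. We have proved the following.

\begin{theorem}\label{th:lower}
There is $c=c(q,T,\beta)>0$ such that every $\beta$-nondegenerate channel with $\ell\ge3$ satisfies $\Gamma\ge c\,\eps^T$. If $T=1$, then moreover $\Gamma\ge c\,(\eps+\zeta q^{-\ell})$.
\end{theorem}

\section{Read Codes for Long Windows}\label{sec:long}

We now show that the first bound of Theorem~\ref{th:lower} is attained. Throughout this section and the next, $\bx$ is uniform, and $p$ is a sufficiently small number with
\[
p_{\rm s}\le p^2,\qquad p_{\rm d}\le p,\qquad p_{\rm i}\le p .
\]
The choice $p=\sqrt\eps$ meets these three inequalities. The notation $\tO(\cdot)$ hides a power of $\log(1/p)$. We use the constants
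\[
B=4T,\qquad E=4T+1,\qquad w=4(E+1),\qquad D=(B+1)w
\]
and the lengths
\[
H=\lceil\log_\gamma p^{4T+2}\rceil,\qquad L=DH=\Theta(\log(1/p)),\qquad W=\lceil p^{-2T-1}\rceil .
\]

A deletion or an insertion has \emph{cost} $1$, a substitution has cost $2$, and a clean slot has cost $0$. For any $v\ge1$ given pairs of a slot and a read,
\begin{equation}\label{eq:cost}
\Pr[\text{their total cost is at least }j]\le(4vp)^j .
\end{equation}
Indeed, some set of at most $j$ errors then has total cost at least $j$. There are at most $(3v+1)^j$ such sets, and each occurs with probability at most $p^j$.

Fix one read $\by$. The \emph{pointer} $\pi(m)$ is one plus the number of entries produced by the slots before $m$. If slots $m-1$ and $m$ are clean, then
\begin{equation}\label{eq:step}
y_{\pi(m)}-y_{\pi(m)-1}=\Delta_m .
\end{equation}
The \emph{checkpoints} are the multiples of $W$ in $[n]$. Let $\widehat\pi(m)$ be the pointer of the last checkpoint not exceeding $m$, or $1$ if there is none. For $m\le n$ we have $\pi(m)\in[\widehat\pi(m),\widehat\pi(m)+2W]$. Each read has its own pointers, and we suppress its index.

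\subsection{From Predictions to Codes}

It suffices to predict each symbol from its predecessors. It is important to separate ambiguities that the predictor notices, which cost $O(1)$ each, from failures that it does not notice, which also cost a location.

\begin{lemma}\label{lem:code}
Suppose that, for all $i\in[n]$ apart from a number of exceptions bounded independently of $n$, a set $\cA_i\subseteq\Sigma_q$ is computed from $x_1,\dots,x_{i-1}$, the reads, and the pointers of the checkpoints. Let $\Bad_i$ and $\Tie_i$ be events determined by the symbols and types within a distance of $i$ that is bounded independently of $n$. Assume that
\begin{enumerate}
\item $x_i\in\cA_i$ outside $\Bad_i$, and $\cA_i=\{x_i\}$ outside $\Bad_i\cup\Tie_i$;
\item $\Pr[\Bad_i]\le b$ and $\Pr[\Tie_i]\le t$, where $0<b\le1/4$.
\end{enumerate}
Then
\[
\Gamma\le\Gamma_0\triangleq2t\log q+2b\Big(1+\log\frac{q}{2b}\Big)+\frac{T\log(2W+1)}{W}.
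\]
\end{lemma}
\begin{IEEEproof}
The numbers of events $\Bad_i$ and $\Tie_i$ that occur have variance linear in $n$. With probability tending to one, they are thus at most $2bn$ and $2tn$. In that case $\bx$ can be rebuilt from left to right, given the reads and the following advice:
\begin{itemize}
\item the symbols at the exceptional positions;
\item the pointers of the checkpoints, with at most $(2W+1)^{Tn/W}$ possibilities;
\item the bad positions and their symbols, with $\sum_{j\le2bn}\binom nj q^j$ possibilities;
\item a string of $\lfloor2tn\rfloor$ symbols, of which the next one is used whenever any other position has $|\cA_i|>1$.
\end{itemize}
Trying every advice yields a list of at most $\exp(n\Gamma_0+o(n))$ words. This list depends only on the reads and contains $\bx$ with probability tending to one.

Now fix $\eta>0$ and draw $\lceil q^n\exp(-n(\Gamma_0+\eta))\rceil$ independent uniform codewords. With probability tending to one, the transmitted codeword is the only one on the list. Hence $\Gamma\le\Gamma_0+\eta$.
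\end{IEEEproof}

\subsection{Synchronization}

A read is \emph{sparse around $m^*$} if every interval of at most $L$ slots inside $[m^*-6W,m^*+6W]$ contains at most $E$ errors. By \eqref{eq:cost}, this fails with probability at most
\begin{equation}\label{eq:sparse}
(12W+1)(4Lp)^{E+1}=\tO(p^{2T+1}).
\end{equation}
The next lemma says that a misplaced piece of a sparse read can be consistent with the symbols leaving the pore only on a blind interval.

\begin{lemma}\label{lem:align}
Let the read $\by$ be sparse around $m^*$, and let $1\le h\le H$ and $0<|\sigma|\le S\le2W+B$. Let $J\subseteq[\ell+1,n]$ be an interval of $wh$ clean slots within distance $W/2$ of $m^*$. Suppose that for each $m\in J$ except the first there is $a_m\in\Sigma_q$ with
\[
y_{\pi(m)+\sigma}-y_{\pi(m)+\sigma-1}=e(a_m)-e(x_{m-\ell}).
\]
Then $J$ contains an $s$-blind interval of length $h$, for some $0<|s|\le2S+2E$.
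\end{lemma}
\begin{IEEEproof}
The entries $y_{\pi(m)+\sigma}$, $m\in J$, form a segment of $wh$ consecutive entries of $\by$. We first locate the slots that produce them.

Any $t$ consecutive slots in $[m^*-6W,m^*+6W]$ contain at most $E\lceil t/L\rceil\le t/2+E$ errors, and hence produce at least $t/2-E$ entries. Suppose $y_{\pi(m)+\sigma}$ is produced by slot $m+s$. The slots strictly between $m$ and $m+s$ produce fewer than $S$ entries. If $|s|>2S+2E$, the $2S+2E$ of them nearest to $m$ would already produce at least $S$. So $|s|\le2S+2E$. Also $s\ne0$, since the clean slot $m$ produces only $y_{\pi(m)}$.

The segment therefore originates in an interval of slots inside $[m^*-6W,m^*+6W]$, which we take to be minimal. Its length is at most $L$, since otherwise its interior would contribute at least $L-1-E>wh$ entries to the segment. So it contains at most $E$ errors, which produce at most $2E$ entries. The other entries come from at most $E+1$ runs of consecutive clean slots. One run has at least $(wh-2E)/(E+1)\ge h+1$ slots.

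Thus there are $h+1$ consecutive $m\in J$ and a single $s$ such that $y_{\pi(m)+\sigma}$ is produced by the clean slot $m+s$. For the last $h$ of them, \eqref{eq:step} gives $\Delta_{m+s}=e(a_m)-e(x_{m-\ell})$. This vector has coordinate sum zero, so $m+s\in[\ell+1,n]$. If it vanishes, then $x_{m+s-\ell}=x_{m+s}$. Otherwise its negative coordinate shows that $x_{m+s-\ell}=x_{m-\ell}$.
\end{IEEEproof}

\subsection{The Predictor}

Assume for the rest of this section that $\ell\ge2L+1$, and fix $i$ with $\ell+L<i\le n-L\ell-L$. We identify the index $i+r\ell+j$ with the \emph{cell} $(r,j)$ in row $r$ and column $j$, and write $x(r,j)$, $\Delta(r,j)$ and $\pi(r,j)$ accordingly. In this notation
\[
\Delta(r,j)=e(x(r,j))-e(x(r-1,j)).
\]
For $1\le h\le H$, let $Q_h$ be the set of cells with $0\le r\le Dh$ and $|j|\le Dh$. The cells of $Q_H$ are distinct indices. The symbols $x(-1,j)$ with $|j|\le L$ precede $x_i=x(0,0)$, so the predictor knows them.

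\begin{defn}\label{def:hyp}
A \emph{hypothesis} consists of
\begin{enumerate}
\item symbols $x'(r,j)$ for $0\le r\le L$ and $-L<j\le L$;
\item for each read, a type for every cell of $Q_H$;
\item for each read and each row $r$, an initial pointer $\pi'(r,-L)\in[\widehat\pi(r,-L),\widehat\pi(r,-L)+2W]$.
\end{enumerate}
The pointers $\pi'$ are extended along each row according to the numbers of entries that the hypothesized types produce. We put $x'(-1,j)=x(-1,j)$ and $\Delta'(r,j)=e(x'(r,j))-e(x'(r-1,j))$. Whenever $(r,j-1)$ and $(r,j)$ are both hypothesized to be clean in a read $\by$, we require that the two entries below exist and that
\begin{equation}\label{eq:hyp}
y_{\pi'(r,j)}-y_{\pi'(r,j)-1}=\Delta'(r,j).
\end{equation}
The \emph{cost} of the hypothesis is the total cost of its types in all reads. We let $\cA_i$ be the set of values $x'(0,0)$ of the hypotheses of minimum cost if that minimum is at most $2T$, and the empty set otherwise.
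\end{defn}

By \eqref{eq:step}, the true symbols, types and pointers form a hypothesis.

\begin{defn}
The word $\bx$ is \emph{$(h,S)$-regular} if
\begin{enumerate}
\item no $h$ consecutive cells in a row of $Q_h$ form an $s$-blind interval with $0<|s|\le2S+2E$;
\item among any $h$ consecutive cells in a column of $Q_h$, one has $\Delta\neq0$.
\end{enumerate}
\end{defn}

Given cells violate the second condition with probability $q^{-h}\le\gamma^h$. With Lemma~\ref{lem:blind} this gives, for $S\ge1$,
\begin{equation}\label{eq:reg}
\Pr[\bx\text{ is not }(h,S)\text{-regular}]=O(h^2S\gamma^h).
\end{equation}

Let $\Bad_i$ be the event that at least one of the following fails:
\begin{enumerate}
\item the true cost in $Q_H$, summed over all reads, is at most $2T$;
\item every read is sparse around $i+r\ell$, for all $0\le r\le L$;
\item $\bx$ is $(H,2W+B)$-regular.
\end{enumerate}
By \eqref{eq:cost}, \eqref{eq:sparse}, \eqref{eq:reg} and the choice of $H$,
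\begin{equation}\label{eq:bad}
\Pr[\Bad_i]=\tO(p^{2T+1}).
\end{equation}

In the next two lemmas we assume that $\Bad_i$ does not occur, and we fix a hypothesis of cost at most $2T$. The true and hypothesized errors in $Q_H$ then number at most $B$ in total. The \emph{drift} of a read is $\pi'-\pi$. Along a row it changes only at deletions and insertions, true or hypothesized, and each of these contributes $\pm1$.

An \emph{$h$-strip} is a set of $wh$ consecutive columns in $[-Dh,Dh]$ that contain no true or hypothesized error, in any row of $Q_H$ and any read. Since $Dh=(B+1)wh$, each of $[-Dh,-1]$ and $[1,Dh]$ contains an $h$-strip.

\begin{lemma}\label{lem:strip}
Let $h\le H$, and suppose that $\bx$ is $(h,B)$-regular. Then every read has zero drift on every $h$-strip, in rows $0,\dots,Dh$.
\end{lemma}
\begin{IEEEproof}
We first prove the conclusion under a different assumption: $\bx$ is $(h,S)$-regular for some $S\le2W+B$, and all drifts are at most $S$ in absolute value.

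We use induction on the row $r$, and show in addition that $x'(r,j)=x(r,j)$ in all columns of the strip but the first. This equality holds for $r=-1$. Suppose it holds in row $r-1$. In row $r$, the drift of a given read is a constant $\sigma$ on the strip. By \eqref{eq:hyp}, each slot $m=(r,j)$ of the strip but the first satisfies
\[
y_{\pi(m)+\sigma}-y_{\pi(m)+\sigma-1}=e(x'(r,j))-e(x_{m-\ell}).
\]
If $\sigma\neq0$, Lemma~\ref{lem:align} contradicts regularity. So $\sigma=0$. Comparing \eqref{eq:step} with \eqref{eq:hyp} now gives $\Delta'(r,j)=\Delta(r,j)$, and thus $x'(r,j)=x(r,j)$. This completes the induction.

By Definition~\ref{def:hyp}, all drifts are at most $2W+B$ in absolute value. So the statement just proved applies to $(H,2W+B)$, and the drift vanishes somewhere in every row of every read. Consequently all drifts are at most $B$ in absolute value. Applying the statement again, to $(h,B)$, proves the lemma.
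\end{IEEEproof}

The second pass of this proof is what avoids a logarithmic loss. Only boundedly many shifts remain to be excluded, so strips of constant width usually suffice.

Let $\rho$ be the least $h\le H$ for which $\bx$ is $(h,B)$-regular. It depends only on $\bx$, and it exists outside $\Bad_i$. Let $U$ be the true cost in $Q_\rho$, summed over all reads, so that $U\le2T$.

\begin{lemma}\label{lem:repair}
If the hypothesis has $x'(0,0)\ne x_i$, then there is a hypothesis with value $x_i$ at $(0,0)$ whose cost is smaller by at least $4T-2U$.
\end{lemma}
\begin{IEEEproof}
Choose $\rho$-strips in $[-D\rho,-1]$ and $[1,D\rho]$, and let $j_-$ and $j_+$ be their last columns. Call the columns $j_-<j\le j_+$ \emph{inner}. Column $0$ is inner. By Lemma~\ref{lem:strip}, all drifts vanish in columns $j_-$ and $j_+$ of rows $0,\dots,D\rho$.

Fix one of these rows and one read, and add up the true and hypothesized costs of the inner cells. The sum is not $1$, since a lone deletion or insertion would make the drifts at $j_-$ and $j_+$ different. If the sum is $0$, then the drift vanishes on all inner cells, and $\Delta'=\Delta$ there. Hence the following holds.
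\begin{quote}
$(\ast)$ If $\Delta'\ne\Delta$ at an inner cell of a row $r\le D\rho$, then in every read the true and hypothesized costs of the inner cells of that row sum to at least $2$.
\end{quote}

Among rows $1,\dots,D\rho$ there are $\rho$ consecutive rows without any true or hypothesized error. Let $r^*$ be the last of them. By $(\ast)$, we have $\Delta'=\Delta$ on their inner cells, so $e(x')-e(x)$ is constant along each inner column of these rows. By regularity, each such column has a cell there with $\Delta'=\Delta\ne0$, and at that cell $x'=x$. Therefore
\begin{equation}\label{eq:bottom}
x'(r^*,j)=x(r^*,j)\quad\text{for all inner }j .
\end{equation}

Let the \emph{box} consist of the inner cells of rows $0,\dots,r^*$. Let $u$ and $u'$ be its true and hypothesized costs, summed over all reads. In column $0$, the difference $e(x')-e(x)$ is zero in row $-1$, nonzero in row $0$, and zero in row $r^*$. So $\Delta'\ne\Delta$ in at least two rows of the box, and $(\ast)$ gives
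\[
u+u'\ge4T .
\]

Now replace the hypothesized symbols and types in the box by the true ones. We check that the result is a hypothesis. Columns $j_-$ and $j_+$ are clean and have zero drift. So the new pointers are the true ones inside the box and are unchanged outside it. Condition \eqref{eq:hyp} holds inside the box by \eqref{eq:step}. Outside the box the condition is unchanged; for row $r^*+1$ this uses \eqref{eq:bottom}.

The new hypothesis has value $x_i$ at $(0,0)$. Its cost is smaller by $u'-u\ge4T-2u\ge4T-2U$.
\end{IEEEproof}

Let $\Tie_i$ be the event that $\Bad_i$ does not occur and $U=2T$.

\begin{lemma}\label{lem:predict}
Outside $\Bad_i$ we have $x_i\in\cA_i$, and outside $\Bad_i\cup\Tie_i$ we have $\cA_i=\{x_i\}$. Moreover, $\Pr[\Tie_i]=O(p^{2T})$.
\end{lemma}
\begin{IEEEproof}
Outside $\Bad_i$ the truth is a hypothesis of cost at most $2T$. Suppose a hypothesis of minimum cost has a wrong value at $(0,0)$. Lemma~\ref{lem:repair} gives one with the right value and no greater cost, so $x_i\in\cA_i$. Minimality also forces $U=2T$. This proves the first two claims.

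By \eqref{eq:reg} applied to $h-1$, we have $\Pr[\rho=h]=O(h^2\gamma^{h})$. The types are independent of $\bx$, so \eqref{eq:cost} gives
\[
\Pr[\Tie_i]\le\sum_{h=1}^{H}\Pr[\rho=h]\,\big(4T|Q_h|\,p\big)^{2T}
=O\Big(p^{2T}\sum_{h\ge1}h^{4T+2}\gamma^h\Big)=O(p^{2T}).
\]
\end{IEEEproof}

\begin{theorem}\label{th:long}
There are constants $A$ and $C$, depending only on $q$ and $T$, such that
\[
\Gamma\le C\eps^T\qquad\text{whenever }\ell\ge A\log(1/\eps).
\]
\end{theorem}
\begin{IEEEproof}
Since $\Gamma\le\log q$, we may assume that $\eps$ is small. Take $p=\sqrt\eps$, and choose $A$ so that $\ell\ge2L+1$. The events $\Bad_i$ and $\Tie_i$ depend only on symbols and types within distance $(L+1)\ell+7W$ of $i$. By \eqref{eq:bad} and Lemma~\ref{lem:predict}, Lemma~\ref{lem:code} applies with $t=O(p^{2T})$ and $b=\tO(p^{2T+1})$. Each of the three terms of $\Gamma_0$ is then $O(p^{2T})$.
\end{IEEEproof}

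Theorems~\ref{th:lower} and~\ref{th:long} prove \eqref{eq:main1}.

\subsection{Reconstruction without Coding}

When $n\eps^T$ is small, the predictor needs no advice except at the two ends of the strand. We supply those by \emph{adapters}, that is, by a fixed prefix and a fixed suffix.

\begin{corollary}\label{cor:uncoded}
There is $A'=A'(q,T)$ with the following property. Let $\ell$ and the error probabilities depend on $n$, with $A'\log n\le\ell\le n/\log^2n$. Let $\bx\in\Sigma_q^n$ consist of uniform data between two adapters.
\begin{enumerate}
\item If $n\eps^T\to0$, there are adapters of total length $O(\ell\log n)$ for which a polynomial-time decoder recovers $\bx$ with probability tending to one.
\item If $n\eps^T\to\infty$ and the channel is $\beta$-nondegenerate for a fixed $\beta$, then for all adapters of total length $o(n)$, every decoder succeeds with probability tending to zero.
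\end{enumerate}
\end{corollary}
\begin{IEEEproof}
For the first claim take $p=\max\{\sqrt\eps,n^{-1/T}\}$. Then $np^{2T}\to0$ and $L=O(\log n)$, so $\ell\ge2L+1$ for a suitable $A'$. Also $n<W\le n^{O(1)}$, so there are no checkpoints. Let the whole word be uniform, and reveal its first $\ell+L$ and last $L\ell+L$ symbols. By \eqref{eq:bad} and Lemma~\ref{lem:predict}, with probability $1-O(np^{2T})$ every remaining position has $\cA_i=\{x_i\}$, and $\bx$ is recovered from left to right. By averaging, some fixed value of the revealed symbols does at least as well.

To compute $\cA_i$, enumerate the $\tO(1)$ assignments of types of cost at most $2T$. For each, extend partial hypotheses row by row, trying all $(2W+1)^T$ initial pointers in each row. Given the types and pointers, \eqref{eq:hyp} forces every symbol from the one above it, except in at most $4T$ cells. Outside $\Bad_i$, the induction in Lemma~\ref{lem:strip} applies to partial hypotheses too. It shows that the drift vanishes on an $H$-strip, so the types determine the pointers. Hence at most $q^{4T}$ partial hypotheses survive each row. The decoder aborts if more survive, and thus runs in polynomial time.

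For the second claim, discard from the system of Lemma~\ref{lem:swap} the $o(n)$ sets $J_g$ that meet an adapter. This leaves $\Omega(n)$ sets, and Lemma~\ref{lem:size} bounds the success probability by $\exp(-\Omega_\beta(n\eps^T))$.
\end{IEEEproof}

\section{Error Correction with Short Windows}\label{sec:short}

We finally match the second bound of Theorem~\ref{th:lower}. Let $T=1$ and $3\le\ell\le2L$. The rows used above would now overlap, so we work with the single interval $I=[i-M,i+M]$, where $M=L\ell=\tO(1)$. We consider positions with $M+2\ell<i\le n-M-2$.

A \emph{line hypothesis} consists of a word $\bx'\in\Sigma_q^{i+M}$ that agrees with $\bx$ before $i$, a type for each slot of $I$, and an initial pointer $\pi'(i-M)\in[\widehat\pi(i-M),\widehat\pi(i-M)+2W]$. With $\Delta'_m=e(x'_m)-e(x'_{m-\ell})$, it must satisfy $y_{\pi'(m)}-y_{\pi'(m)-1}=\Delta'_m$ whenever $m-1,m\in I$ are both hypothesized to be clean. Now $\cA_i$ denotes the set of values $x'_i$ of the line hypotheses of minimum cost.

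Call $i$ \emph{good} if
\begin{enumerate}
\item the true cost in $I$ is at most $1$, and the read is sparse around $i$;
\item no interval of length $H$ in $I$ is $s$-blind with $0<|s|\le2(2W+B)+2E$;
\item every progression $m,m+\ell,\dots,m+(H-1)\ell$ in $I$ contains a slot with $\Delta\ne0$.
\end{enumerate}
By \eqref{eq:cost}, \eqref{eq:sparse} and Lemma~\ref{lem:blind}, the position $i$ is good with probability $1-\tO(p^2)$.

\begin{lemma}\label{lem:short}
The event that $i$ is good and $\cA_i\ne\{x_i\}$ is contained in an event of probability $\tO(\zeta q^{-\ell})$ that depends only on the symbols and types within distance $M+2\ell$ of $i$.
\end{lemma}
\begin{IEEEproof}
Let $i$ be good, and take a line hypothesis of minimum cost with $x'_i\ne x_i$. Its cost is at most the true cost in $I$. So there is at most one true error and at most one hypothesized error, and neither is a substitution.

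\emph{Step 1: alignment.} One of the first three blocks of $wH$ slots of $I$ contains neither error. This block precedes $i$, so $\bx'$ and $\bx$ agree up to its end. By Lemma~\ref{lem:align}, the drift on it is zero. Let $m_0<i$ be its last slot. From now on we disregard errors before $m_0$.

Call a slot \emph{exceptional} if it is within distance $3$ of a true or hypothesized error. For $m>m_0$ let $s(m)=\pi'(m)-\pi(m)$, so that $|s(m)|\le2$. Suppose $m\in(m_0,i+M-2]$ is not exceptional. Then no true error lies within distance $3$ of $m$. So $\pi'(m)=\pi(m+s(m))$, and the slots $m+s(m)-1$ and $m+s(m)$ are clean. Hence
\begin{equation}\label{eq:shift}
\Delta'_m=\Delta_{m+s(m)} .
\end{equation}

The exceptional slots form at most two intervals of length $7$. So $(i,i+M-2]$ contains an interval $\Lambda$ of $H\ell$ slots, none of which is exceptional. On $\Lambda$ the function $s$ is constant. By the third condition of goodness and \eqref{eq:shift}, each residue class modulo $\ell$ contains some $m\in\Lambda$ with $\Delta'_m=\Delta_{m+s(m)}\neq0$. For this $m$,
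\begin{equation}\label{eq:return}
x'_m=x_{m+s(m)} .
\end{equation}

\emph{Step 2: the shift is long.} Since $x'_{i-\ell}=x_{i-\ell}$, we have $\Delta'_i\ne\Delta_i$. So some error lies between $m_0$ and $\Lambda$. In particular the true cost in $I$ is $1$.

If two errors lie there, let $b_1\le b_2$ be their slots. Up to the end of $\Lambda$, the function $s$ equals $0$ on $(m_0,b_1]$, some $s_1=\pm1$ on $(b_1,b_2]$, and some $s_2=s_1\pm1$ after $b_2$. If only one error lies there, let $b_1=b_2$ be its slot, and let $s_1=s_2=\pm1$ be the value of $s$ after it.

We claim that
\begin{equation}\label{eq:long}
s_2\ne0\qquad\text{or}\qquad b_2-b_1\ge\ell-6 .
\end{equation}
Suppose not. Then, up to the end of $\Lambda$, the derivatives $\Delta'$ and $\Delta$ differ only in $[b_1-3,b_2+3]$. This interval has at most $\ell$ slots, so $i$ is the only slot of its residue class where they differ. Thus $e(x'_m)-e(x_m)$ keeps the same nonzero value along this class from $i$ through $\Lambda$, contrary to \eqref{eq:return}.

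\emph{Step 3: a long shift is unlikely.} At least $\ell-14$ residue classes avoid $[b_1-3,b_1+3]\cup[b_2-3,b_2+3]$. Take such a class, and let $m_k$ be its last element not exceeding $b_k$, for $k=1,2$. We sum \eqref{eq:shift} along the class. Up to $m_1$ this gives $x'_{m_1}=x_{m_1}$. After $m_2$, together with \eqref{eq:return}, it gives $x'_{m_2}=x_{m_2+s_2}$. Between $m_1$ and $m_2$ it then gives
\begin{equation}\label{eq:rel}
e(x_{m_2+s_2})-e(x_{m_1})=e(x_{m_2+s_1})-e(x_{m_1+s_1}).
\end{equation}
There are two cases.
\begin{itemize}
\item If $m_2>b_1$, then $m_1\le m_2-\ell$ and $s_1\ne s_2$. So \eqref{eq:rel} determines the symbol at $m_2+\max\{s_1,s_2\}\ge b_1+3$ from earlier symbols.
\item If $m_2\le b_1$, then $m_1=m_2$ and \eqref{eq:rel} reads $x_{m_2+s_2}=x_{m_2}$. For $s_2\ne0$ this determines the symbol at $m_2+\max\{0,s_2\}\le b_1-2$ from an earlier one. For $s_2=0$, at most $6$ classes fall under this case, by \eqref{eq:long}.
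\end{itemize}
Altogether, at least $\ell-20$ distinct symbols of $\bx$ are determined by earlier ones. For fixed $(b_1,b_2,s_1,s_2)$ this has probability at most $q^{20-\ell}$.

There are $O(M^2)$ such quadruples. Independently of $\bx$, the interval $I$ contains a deletion or an insertion with probability at most $(2M+1)\zeta$. The required event is that $I$ contains such an error and that, for some quadruple obeying \eqref{eq:long}, the relation \eqref{eq:rel} holds in all the classes considered. Its probability is $O(M^3\zeta q^{-\ell})$.
\end{IEEEproof}

\begin{theorem}\label{th:short}
Let $T=1$. There is $C=C(q)$ such that for every $\ell\ge3$,
\[
\Gamma\le C\,(\eps+\zeta q^{-\ell})\,\big(\log(2/\eps)\big)^{C}.
\]
\end{theorem}
\begin{IEEEproof}
We may assume that $\eps$ is small, and we take $p=\sqrt\eps$. For $\ell\ge2L+1$, the proof of Theorem~\ref{th:long} gives $\Gamma=O(\eps)$. For $\ell\le2L$, let $\Bad_i$ be the union of the event that $i$ is not good and the event of Lemma~\ref{lem:short}, and let $\Tie_i$ be empty. Lemma~\ref{lem:code} applies with $t=0$ and some $b=\tO(\eps+\zeta q^{-\ell})$, where we may take $b\ge\eps$. Then $\log(1/b)\le\log(1/\eps)$, and the bound follows.
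\end{IEEEproof}

Theorems~\ref{th:lower} and~\ref{th:short} prove \eqref{eq:main2}.

\begin{example}
Consider one read with deletion probability $p$ and no other errors, and let $\ell=\lceil\lambda\log_q(1/p)\rceil$ for a fixed $\lambda>0$. As $p\to0$, the optimal redundancy per symbol is $p^{1+\min\{\lambda,1\}+o(1)}$.
\end{example}

\section{Conclusion}\label{sec:concl}

For windows of at least logarithmic length, we determined the optimal redundancy of the composition model under random substitutions, deletions and insertions up to a constant factor, for any fixed number of reads. For one read we determined it for all window lengths up to a polylogarithmic factor. The ISI of the pore acts as a synchronization mechanism that costs no rate, and it makes deletions much cheaper than substitutions of the same probability.

Our constants are large and were not optimized, and the exact leading constant in \eqref{eq:main1} remains open. So does the analogue of \eqref{eq:main2} for several reads. The codes of Theorems~\ref{th:long} and~\ref{th:short} come from random coding, and practical constructions with the same redundancy would be valuable. It would also be interesting to treat duplications of large probability, which arise when the current is oversampled.

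\end{document}
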